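\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\tlc}{t_{\mathrm{lc}}}
\begin{document}

\title{Quasi-steady transport and noise beyond the light cone: Finite reservoirs obey Landauer's assumptions up to the Heisenberg time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long an isolated system of lattice fermions sustains the steady state of the Landauer formalism. For chains of length $L$, simulations [Phys. Rev. A {\bf 90}, 023624 (2014)] found a quasi-steady state that ends at a time of order $L$, when reflected waves come back to the junction. We prove that this light-cone time is not the limit in $d\ge2$ dimensions. For boxes of side $L$ joined by a point contact, with typical hopping coefficients, the particles arriving at the junction keep their Fermi-Dirac distributions for $1\ll t\ll L^d$, that is, up to the Heisenberg time. This holds for any interaction in the junction, and it requires no relaxation in the reservoirs. Under standard spectral conditions, a noninteracting junction shows the Landauer current, binomial full-counting statistics, and linear entanglement growth throughout this interval, and a weakly interacting junction stays in the steady state of the infinite system. The exponent $d$ is optimal. For every choice of hopping coefficients, including the isotropic one, the same conclusions hold for $1\ll t\ll L^{3d/(d+2)}$. The derivation rests on an operator-norm bound on the feedback from a finite reservoir, whose leading term does not depend on the junction.
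\end{abstract}

\maketitle

\section{Introduction}

Cold-atom experiments can connect two clouds of fermions through a narrow channel and measure its conductance \cite{Brantut,Krinner}. The data are interpreted with the Landauer formalism \cite{Landauer}, which presupposes infinite reservoirs in equilibrium. The clouds, however, are finite and isolated. When their interactions are tuned to zero, nothing restores equilibrium in them, and it is not clear for how long the formalism can apply.

The microcanonical formalism (MCF) \cite{micro,Bushong} addresses this question by following the unitary dynamics of the closed system. Chien, Di Ventra, and Zwolak \cite{CDZ} applied it to two noninteracting chains. They found numerically a quasi-steady state whose current has the Landauer value, and whose noise and entanglement entropy follow the binomial full-counting statistics (FCS) \cite{LL,KL}. They attributed its persistence to the light cone, since it ends when waves reflected from the far walls reach the junction. They left higher dimensions and interactions open.

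Later work gave two readings of this lifetime. Pal \emph{et al.} \cite{Pal} related it to the inverse level spacing of the reservoirs, or Heisenberg time. Santos Pires \emph{et al.} \cite{Pires} related it to the round-trip time. Both are of order $L$ for a chain, but in $d$ dimensions they are of order $L^d$ and $L$, respectively. In two-dimensional simulations, Beria \emph{et al.} \cite{Beria} saw the flow pattern disturbed after a round trip. Kinetic models of the discharge give a much longer time \cite{Brantut,Amato}, but they assume that each reservoir remains in equilibrium.

To our knowledge, the existing rigorous results do not decide between the two scales. The proofs of the Landauer formula and of the FCS \cite{AJPP,Nenciu,BSP}, and the constructions of weakly interacting steady states \cite{JOP,CMP}, send $L\to\infty$ before $t\to\infty$. Locality bounds \cite{Woods} stop at the light cone. The bounds of Refs.~\cite{Mascherpa,Huang} limit the error by $e^{\epsilon t}-1$, where $\epsilon$ is the time integral of the absolute difference between two bath correlation functions. A wave spread over a box returns with amplitude of order $L^{-d/2}$. For a difference of this size those bounds require $t\ll L^{d/4}$, which does not improve on the light cone for $d\le4$.

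Here we show that, for a point contact, the lifetime is set by the Heisenberg time. We first bound the feedback of a finite reservoir on an arbitrary interacting junction, using only the square integral of the returning amplitude. For typical hopping coefficients the bound is of order $(t/L^d)^{1/2}$, up to terms that vanish as $L\to\infty$. From it we derive the Fermi-Dirac distribution of the incoming particles, and then the current, FCS, and entanglement entropy. The three agreements observed in Ref.~\cite{CDZ} thus extend to higher dimensions, where they survive $o(L^{d-1})$ round trips instead of one. All results are analytical.

Section~\ref{sec:Landauer} recalls the Landauer formalism, and Sec.~\ref{sec:MCF} sets up the closed system. The feedback bound is derived in Sec.~\ref{sec:feedback} and evaluated for boxes in Sec.~\ref{sec:return}. Section~\ref{sec:incoming} treats the incoming distributions, memory effects, and interactions. Section~\ref{sec:comparison} compares the two formalisms and gives the lifetime, and Sec.~\ref{sec:conclusion} concludes.

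\section{Landauer formalism}\label{sec:Landauer}

We begin with infinite reservoirs and set $\hbar=e=1$. Reservoir $j=1,\dots,K$ is the half-space lattice $\{x\in\mathbb Z^d:x_1\ge1\}$, with hopping $-\bar t_a$ along axis $a$ and on-site energy $E_j$. Spin species count as separate reservoirs. The one-particle Hamiltonian is $h_j$, its second quantization is $H_j$, and the particle number is $N_j$. For an orbital $g$ we write $c(g)=\sum_x\overline{g(x)}c_x$, so that $\|c(g)\|=\|g\|$. The symbol $\lesssim$ denotes an inequality up to a constant independent of sizes and times.

The reservoir touches the junction at the site $(1,0,\dots,0)$, whose orbital is $\phi_j$. The density of states $\rho_j$ at this contact is determined by
\begin{equation}\label{eq:G}
G_j(u)=\langle\phi_j,e^{iuh_j}\phi_j\rangle=\int e^{iuE}\rho_j(E)\,dE
=e^{iuE_j}\frac{J_1(2\bar t_1u)}{\bar t_1u}\prod_{a=2}^dJ_0(2\bar t_au),
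\end{equation}
where $J_n$ are Bessel functions. Hence $|G_j(u)|\lesssim(1+|u|)^{-(d+2)/2}$. The density $\rho_j$ is positive inside the band $|E-E_j|\le2\sum_a\bar t_a$. It is smooth except at the van Hove energies $E_j+\sum_a\pm2\bar t_a$, which include the band edges.

By a \emph{test function} we mean a smooth function $\psi$ whose support lies in the band and avoids the van Hove energies. Test functions are dense in $L^2(\rho_jdE)$. For each of them,
\begin{equation}\label{eq:F}
F(u)=\int e^{iuE}\psi(E)\rho_j(E)\,dE
\end{equation}
decays faster than any power of $u$.

The junction consists of a fixed finite number of further sites, and
\begin{equation}
H=\sum_jH_j+W .
\end{equation}
Here $W$ is any Hermitian, number-conserving operator built from the junction and contact sites. The weak link and the central site of Ref.~\cite{CDZ} are examples, and so is an Anderson impurity. The only modes affected by $W$ are those in the closed span $\mathcal H_c$ of the junction sites and the orbitals $\psi(h_j)\phi_j$.

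If $W$ is quadratic with matrix $w$, the one-particle Hamiltonian is $\h=\bigoplus_jh_j+w$. Its incoming scattering states are
\begin{equation}
\Omega_j\psi=\lim_{v\to\infty}e^{-iv\h}e^{ivh_j}\psi(h_j)\phi_j .
\end{equation}
Since $w$ has finite rank, the Kato-Rosenblum theorem \cite{RS} shows that these states span the absolutely continuous subspace of $\h$ in $\mathcal H_c$, as do the outgoing ones. The scattering matrix $S(E)$ is therefore unitary on the open channels. With $T_{jj'}=|S_{jj'}|^2$, the Landauer current out of reservoir 1 is
\begin{equation}\label{eq:Landauer}
I_{\rm Lan}=\int\frac{dE}{2\pi}\sum_jT_{1j}(E)\,[f_1(E)-f_j(E)],
\end{equation}
where the integral runs over the band of reservoir 1.

This formula assumes that particles arrive with the Fermi-Dirac distributions $f_j$, and that those sent into a reservoir never act back on the junction. We will derive both properties for finite reservoirs.

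\section{Microcanonical formalism}\label{sec:MCF}

\subsection{Finite reservoirs and initial states}

We now restrict each reservoir to the box $1\le x_1\le L$, $|x_a|\le(L-1)/2$ for $a\ge2$, with $L$ odd and open boundaries. The contact is at the center of a face. A superscript $L$ marks quantities of the finite system, and $\nu_j^L$ is the spectral measure of $h_j^L$ in the orbital $\phi_j$.

We regard the sites outside the boxes as empty and frozen, so that all operators belong to one algebra. Then $h_j^L\to h_j$ strongly, and $\nu_j^L\to\rho_jdE$ weakly. Let $\alpha_u(O)=e^{iuH}Oe^{-iuH}$. The Dyson series in $W$ shows that $\alpha_u^L(O)\to\alpha_u(O)$ in norm at fixed $u$.

We treat both ways of driving the system that were used in Ref.~\cite{CDZ}.

(a) \emph{Connection.} Each box starts in the Gaussian state with correlation matrix $f_j(h_j^L)$. The temperatures and chemical potentials are arbitrary, and zero temperature is allowed. The junction sites start in any state that commutes with their particle number.

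(b) \emph{Bias.} The connected system has Hamiltonian $H^{\rm eq}$, with all $E_j=0$. It starts in the Gibbs state of $H^{\rm eq}-\mu N$, or in a ground state of that operator with definite particle number $N$. The energies $E_j$ are then turned on. If $f$ is the initial Fermi function, we set $f_j(E)=f(E-E_j)$.

In both cases $W$ and $E_j$ may vary during a switching period $0\le t\le t_m$, after which they are constant. The time $t_m$ may grow with $L$, but $\|W(t)\|$ stays bounded. The gauge transformation $\exp[i\sum_j\vartheta_j(t)N_j]$, with $\dot\vartheta_j=E_j(t)-E_j$ and $\vartheta_j(t_m)=0$, moves all time dependence into $W$. In the initial state it only multiplies the fields of each reservoir by a phase, which will drop out. We therefore take $E_j$ constant for $t>0$.

\subsection{Current, entanglement entropy, and counting statistics}

The current out of reservoir 1 is $I(t)=-d\langle N_1\rangle/dt$. For a Gaussian state, define the correlation matrix by $\langle c^\dagger(g)c(g')\rangle=\langle g',Cg\rangle$. Quadratic dynamics gives $C(t)=e^{-it\h^L}Ce^{it\h^L}$. Let $P$ project onto reservoir 1, and let $M(t)=PC(t)P$, regarded as a matrix on that box.

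The quantities of interest all have the form $\tr\,\varphi(M)$ \cite{KL}:
\begin{equation}\label{eq:phi}
\begin{array}{ll}
\langle N_1\rangle:&\varphi(x)=x,\\
\langle N_1^2\rangle-\langle N_1\rangle^2:&\varphi(x)=x(1-x),\\
\ln\langle e^{-\lambda N_1}\rangle\ \ (\lambda\text{ real}):\quad&\varphi(x)=\ln(1-x+xe^{-\lambda}),\\
S_{\rm ent}:&\varphi(x)=-x\ln x-(1-x)\ln(1-x).
\end{array}
\end{equation}
Here $S_{\rm ent}$ is the von Neumann entropy of reservoir 1. It is the entanglement entropy when the total state is pure. Every cumulant of $N_1$ corresponds to a polynomial $\varphi$.

\subsection{Light cone and return amplitude}

Let $G_j^L(u)=\int e^{iuE}d\nu_j^L(E)$. A closed walk from the contact needs at least $L+1$ steps to leave the box. The moments of $\nu_j^L$ and $\rho_j$ therefore agree up to order $L$. If $\Lambda$ is a fixed upper bound on $2\sum_a\bar t_a$, Taylor's theorem gives
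\begin{equation}\label{eq:cone}
|G_j^L(u)-G_j(u)|\le\frac{2(\Lambda|u|)^{L+1}}{(L+1)!}\le2^{-L}
\qquad\text{for }|u|\le\tlc\equiv\frac{L}{2e\Lambda}.
\end{equation}
This is the light cone. At later times $G_j^L-G_j$ is the amplitude of the waves sent back by the walls. We measure it by
\begin{equation}\label{eq:eps}
R_L(\tau)=\int_{-\tau}^{\tau}|G_j^L(u)-G_j(u)|^2du,\qquad
\varepsilon_L(t)=\int_1^{16t}\sqrt{R_L(\tau)}\,\frac{d\tau}{\tau}\quad(t\ge1).
\end{equation}
Both functions are nondecreasing and independent of $E_j$.

We call a sequence of pairs $(L,t)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
L\to\infty,\qquad t-t_m\to\infty,\qquad\varepsilon_L(t)\to0 .
\end{equation}
The hopping coefficients and the final $W$ and $E_j$ are fixed along the sequence. By Eq.~\eqref{eq:cone}, the last condition holds for $t\le\tlc/16$ in any dimension.

\section{Absence of feedback}\label{sec:feedback}

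In this section we fix one reservoir and drop its index. The operator $W(t)$ may depend on time at all times. We write $O[t]$ for the Heisenberg operator of the finite system, and set
\begin{equation}
B(t)=[c(\phi),W(t)],\qquad b=\sup_t\|B(t)\| .
\end{equation}

Let $g$ be an orbital in the box. The part of $c(g)$ that belongs to sites other than the contact commutes with $W$. Hence $[c(g),H]=c(h^Lg)+\langle g,\phi\rangle B$. Differentiating $c(e^{iuh^L}g)[t-u]$ with respect to $u$ gives, for $0\le v\le t$,
\begin{equation}\label{eq:eom}
c(e^{ivh^L}g)[t-v]-c(g)[t]=i\int_0^v\overline{F_g(u)}\,B[t-u]\,du,
\qquad F_g(u)=\langle\phi,e^{iuh^L}g\rangle .
\end{equation}
This is the usual starting point of input-output theory \cite{GC}. Because fermionic fields are bounded, it implies
\begin{equation}\label{eq:apriori}
\Big\|\int_0^v\overline{F_g(u)}\,B[t-u]\,du\Big\|\le2\|g\| ,
\end{equation}
whatever the junction does. This inequality plays the role of Kato's smoothness estimates in scattering theory \cite{Kato}. We use it to replace $F_g$ in Eq.~\eqref{eq:eom} by the rapidly decaying kernel of the infinite reservoir. Below, $O(L^{-\infty})$ denotes a quantity smaller than every inverse power of $L$.

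\medskip
\noindent\textbf{Result 1.} \emph{Let $\psi$ be a test function, let $g^L=\psi(h^L)\phi$, and let $F$ be given by Eq.~\eqref{eq:F}. For large $L$ and all $t\ge1$,}
\begin{equation}\label{eq:feedback}
\Big\|c(g^L)[t]+i\int_0^t\overline{F(u)}\,B[t-u]\,du-c(e^{ith^L}g^L)\Big\|
\le A\,\varepsilon_L(t)+(1+b)\,O(L^{-\infty}).
\end{equation}
\emph{The constant $A$ and the $O(L^{-\infty})$ term depend only on $\psi$ and the reservoir. They do not depend on $t$ or on the junction.}
\medskip

The derivation has three steps. We separate time scales, represent each scale by reservoir orbitals to which Eq.~\eqref{eq:apriori} applies, and estimate the norms of those orbitals.

\subsection{Separation of time scales}

Write $F^L=F_{g^L}$. By Eq.~\eqref{eq:eom} with $v=t$, we must bound the norm of
\begin{equation}\label{eq:target}
\int_0^t\overline{(F^L-F)(u)}\,B[t-u]\,du .
\end{equation}
With $\psi(E)=\int\hat\psi(s)e^{isE}ds$, we have $(F^L-F)(u)=\int\hat\psi(s)(G^L-G)(u+s)\,ds$. The function $\hat\psi$ decays rapidly, and $|G^L-G|\le2$. Splitting the integral at $|s|=2\tau$ gives
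\begin{equation}\label{eq:FR}
\int_{-2\tau}^{2\tau}|F^L-F|^2du\lesssim R_L(4\tau)+O(\tau^{-\infty}).
\end{equation}

Choose a smooth even function $\zeta$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Then $\chi(s)=\zeta(s)-\zeta(2s)$ is supported in $1/2\le|s|\le2$. Let $\tau_n=2^n\sqrt L$, and let $n_*$ be the least $n\ge0$ with $\tau_n\ge t$. On $[0,t]$,
\begin{equation}
1=\zeta(u/\tau_0)+\sum_{n=1}^{n_*}\chi(u/\tau_n).
\end{equation}
Insert this into Eq.~\eqref{eq:target}. The term with $\zeta$ is $b\,O(L^{-\infty})$ by Eqs.~\eqref{eq:FR} and \eqref{eq:cone}. In the remaining terms $u\ge\sqrt L$, so the total contribution of $F$ is also $b\,O(L^{-\infty})$. We are left with $\sum_{n=1}^{n_*}X_{\tau_n}$, where
\begin{equation}
X_\tau=\int_0^t\overline{\chi(u/\tau)F^L(u)}\,B[t-u]\,du .
\end{equation}
We will show that, for all large $\tau$,
\begin{equation}\label{eq:X}
\|X_\tau\|\lesssim\sqrt{R_L(4\tau)}+O(\tau^{-\infty}).
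\end{equation}
Result 1 then follows by summing over $n$. Indeed, $\sqrt{R_L(4\tau_n)}\ln2\le\int_{4\tau_n}^{8\tau_n}\sqrt{R_L(\tau)}\,d\tau/\tau$, and $8\tau_n<16t$ for $1\le n\le n_*$.

\subsection{Representation by reservoir orbitals}

Write $\chi(s)=\int\kappa(y)e^{isy}dy$, where $\kappa$ decays rapidly, and let $\kappa_\tau(y)=\tau\kappa(\tau y)$. Then
\begin{equation}\label{eq:Psi}
\chi(u/\tau)F^L(u)=\int e^{iuE}\Psi(E)\,dE,\qquad
\Psi(E)=\int\kappa_\tau(E-x)\psi(x)\,d\nu^L(x).
\end{equation}

We also need a probability density $p$ that is comparable to $(1+y^2)^{-2}$ and whose Fourier transform vanishes outside $[-1,1]$. To construct one, convolve $(1+y^2)^{-2}$ with the squared modulus of a Schwartz function whose Fourier transform is supported in $[-1/2,1/2]$, and normalize. Let $p_\tau(y)=\tau p(\tau y)$. The convolution $\rho_\tau=p_\tau*\nu^L>0$ is the contact density of states of the box at energy resolution $1/\tau$. Since $|\kappa|\lesssim p$,
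\begin{equation}\label{eq:dom}
|\Psi(E)|\lesssim\rho_\tau(E)\qquad\text{for all }E .
\end{equation}

Set $\Theta=\Psi/\rho_\tau$, and define the orbitals $g_y=\Theta(h^L+y)\phi$. The substitution $E=x+y$ gives
\begin{equation}\label{eq:rep}
\int p_\tau(y)e^{iuy}F_{g_y}(u)\,dy=\chi(u/\tau)F^L(u),\qquad
\int p_\tau(y)\|g_y\|^2dy=\int\frac{|\Psi|^2}{\rho_\tau}\,dE .
\end{equation}
With $v=\min(t,2\tau)$, the first identity yields
\begin{equation}
X_\tau=\int dy\,p_\tau(y)\int_0^ve^{-iuy}\,\overline{F_{g_y}(u)}\,B[t-u]\,du .
\end{equation}
Integrate by parts in $u$, and bound the antiderivative of $\overline{F_{g_y}}B$ by Eq.~\eqref{eq:apriori}. The inner integral then has norm at most $2(1+2\tau|y|)\|g_y\|$. Since $\int p(y)(1+2|y|)^2dy$ is finite, the Cauchy-Schwarz inequality and Eq.~\eqref{eq:rep} give
\begin{equation}\label{eq:chi2}
\|X_\tau\|^2\lesssim\int\frac{|\Psi|^2}{\rho_\tau}\,dE .
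\end{equation}
The junction no longer appears.

\subsection{Estimate of the orbital norms}

The denominator in Eq.~\eqref{eq:chi2} can be very small, because the spectrum of the box may have gaps much wider than $1/\tau$. Such gaps occupy little energy, and by Eq.~\eqref{eq:dom} the numerator is small in them too.

Let $\mathcal I$ be a compact neighborhood of the support of $\psi$ inside the open band. There is a $\rho_0>0$ such that $p_\tau*\rho\ge2\rho_0$ on $\mathcal I$ for all large $\tau$. The Fourier transform of $p_\tau$ is bounded by 1 and vanishes for $|u|>\tau$. Plancherel's theorem therefore gives $\int|\rho_\tau-p_\tau*\rho|^2dE\le R_L(\tau)/2\pi$. It follows that the set $\mathcal B=\{E\in\mathcal I:\rho_\tau(E)<\rho_0\}$ has length
\begin{equation}
|\mathcal B|\le\frac{R_L(\tau)}{2\pi\rho_0^2}.
\end{equation}

We split the integral in Eq.~\eqref{eq:chi2} into three regions.
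\begin{enumerate}
\item On $\mathcal I\setminus\mathcal B$ it is at most $\rho_0^{-1}\int|\Psi|^2dE=(2\pi\rho_0)^{-1}\int|\chi(u/\tau)F^L(u)|^2du$. By Eq.~\eqref{eq:FR} and the decay of $F$, this is $\lesssim R_L(4\tau)+O(\tau^{-\infty})$.
\item On $\mathcal B$, Eq.~\eqref{eq:dom} gives $|\Psi|^2/\rho_\tau\lesssim\rho_\tau<\rho_0$. This region contributes $\lesssim R_L(\tau)$.
\item Outside $\mathcal I$ we use $|\Psi|^2/\rho_\tau\lesssim|\Psi|$. This region lies at a positive distance from the support of $\psi$, so by Eq.~\eqref{eq:Psi} it contributes $O(\tau^{-\infty})$.
\end{enumerate}
This proves Eq.~\eqref{eq:X}, and with it Result 1.

\section{Returning waves beyond the light cone}\label{sec:return}

We now estimate $\varepsilon_L$ for $d\ge2$. In an optical lattice each $\bar t_a$ is set by a separate laser intensity, so it is natural to ask about typical values. For this purpose we draw the $\bar t_a$ independently and uniformly from a fixed interval $[\bar t_-,\bar t_+]$ with $0<\bar t_-<\bar t_+$. The interval may be arbitrarily narrow. The average is denoted by $\mathbb E$. Each sample is a clean lattice.

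\medskip
\noindent\textbf{Result 2.} \emph{Let $d\ge2$. For $1\le t\le L^d$,}
\begin{equation}\label{eq:typical}
\mathbb E\,\varepsilon_L(t)\lesssim\Big(\frac t{L^d}\Big)^{1/2}+\frac{(\ln L)^{1+d/2}}{L^{(d-1)/2}} .
\end{equation}
\emph{For every fixed choice of the $\bar t_a>0$, and for $1\le t\le t_*\equiv L^{3d/(d+2)}$,}
\begin{equation}\label{eq:every}
\varepsilon_L(t)\lesssim\Big(\frac t{t_*}\Big)^{1/3}+\frac{(\ln L)^2}{L^{1/6}} .
\end{equation}
\medskip

Times $|u|\le\tlc$ contribute an exponentially small amount to $R_L$. Also, $\int_{\tlc}^\infty|G|^2du\lesssim L^{-d-1}$. As $|G^L|$ is even, it suffices to bound $\int_{\tlc}^\tau|G^L|^2du$.

Let $\ell=L+1$ and $q_n=\pi n/\ell$ for $1\le n\le L$. Separation of variables gives
\begin{gather}
|G^L(u)|=|A_\perp(\bar t_1u)|\prod_{a=2}^d|A_\parallel(\bar t_au)|,\\
A_\perp(s)=\frac2\ell\sum_{n}\sin^2q_n\,e^{-2is\cos q_n},\qquad
A_\parallel(s)=\frac2\ell\sum_{n\ \rm odd}e^{-2is\cos q_n}.
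\end{gather}

We use the mean-value theorem of Montgomery and Vaughan \cite{MV}. For distinct real $\lambda_n$ with $\delta_n=\min_{m\ne n}|\lambda_m-\lambda_n|$, the integral of $|\sum_na_ne^{i\lambda_ns}|^2$ over any interval of length $\Delta$ is at most $\sum_n|a_n|^2(\Delta+3\pi/\delta_n)$. In both of our sums $|a_n|\le2/\ell$ and $\delta_n\gtrsim\min(n,\ell-n)/\ell^2$. Thus
\begin{equation}\label{eq:mean}
\int_{s_0}^{s_0+\Delta}|A_{\perp,\parallel}(s)|^2ds\lesssim\frac\Delta L+\ln L .
\end{equation}

\subsection{Typical hopping coefficients}

Averaging over $\bar t_a$ at fixed $u$ is the same as averaging over $s\in[\bar t_-u,\bar t_+u]$. A similar average over shapes is used to study the level statistics of flat tori \cite{Sarnak}. The $d$ factors are independent, so Eq.~\eqref{eq:mean} gives
\begin{equation}
\mathbb E|G^L(u)|^2\lesssim\Big(\frac1L+\frac{\ln L}u\Big)^d .
\end{equation}
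Integrating from $\tlc$ to $\tau$, we obtain
\begin{equation}
\mathbb E\,R_L(\tau)\lesssim\frac\tau{L^d}+\frac{(\ln L)^d}{L^{d-1}} .
\end{equation}
Equation~\eqref{eq:typical} follows from Eq.~\eqref{eq:eps} and $\mathbb E\sqrt{R_L}\le\sqrt{\mathbb ER_L}$.

The leading term has a simple meaning. An emitted wave spreads over $L^d$ sites, so only a fraction of order $t/L^d$ finds the contact again within a time $t$.

\subsection{Arbitrary hopping coefficients}

Here we use van der Corput's third-derivative test (Theorem 5.11 of Ref.~\cite{Titchmarsh}). If a real function $\Phi$ has $|\Phi'''|$ comparable to $\eta$ on an interval of length $m\ge1$, then the sum of $e^{2\pi i\Phi(n)}$ over the integers in that interval is $O(m\eta^{1/6}+m^{1/2}\eta^{-1/6})$.

Split $A_\parallel$ into dyadic ranges $\sigma\le\min(q_n,\pi-q_n)<2\sigma$. In each range $m\lesssim\sigma L$, and $\eta$ is comparable to $s\sigma/L^3$. Its contribution is therefore $\lesssim\sigma^{7/6}(s/L^3)^{1/6}+\sigma^{1/3}s^{-1/6}$. The bounded number of terms nearest the ends contributes only $O(1/L)$. Summing over $\sigma$ gives
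\begin{equation}
|A_\parallel(s)|\lesssim(s/L^3)^{1/6}+s^{-1/6}.
\end{equation}

We apply this bound to the $d-1$ factors $A_\parallel$, and Eq.~\eqref{eq:mean} to $A_\perp$. For $\tlc\le\tau\le16t_*$,
\begin{equation}
\int_\tau^{2\tau}|G^L|^2du\lesssim\Big[\Big(\frac\tau{L^3}\Big)^{(d-1)/3}+\tau^{-(d-1)/3}\Big]\Big(\frac\tau L+\ln L\Big).
\end{equation}
The two products that contain $\ln L$ are $\lesssim L^{-1/3}\ln L$. The other two are $(\tau/t_*)^{(d+2)/3}$ and $\tau^{(4-d)/3}/L$. The latter equals $(\tau/t_*)^{2/3}$ for $d=2$, and is $\lesssim L^{-2/5}$ for $d\ge3$. A dyadic sum now gives $R_L(\tau)\lesssim(\tau/t_*)^{2/3}+L^{-1/3}(\ln L)^2$, which implies Eq.~\eqref{eq:every}.

\section{Incoming distributions and absence of memory effects}\label{sec:incoming}

\subsection{Arbitrary interactions}

To identify the particles that are approaching an interacting junction, we use the incoming fields of algebraic scattering theory \cite{Ruelle}. For a test function $\psi$ of reservoir $j$, let $g=\psi(h_j)\phi_j$. In the infinite system, with the final Hamiltonian, define
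\begin{equation}\label{eq:cin}
\cin^j(\psi)=\lim_{v\to\infty}\alpha_{-v}\big(c(e^{ivh_j}g)\big)
=c(g)+i\int_0^\infty\overline{F(u)}\,\alpha_{-u}(B_j)\,du .
\end{equation}
The second form is the infinite-volume version of Eq.~\eqref{eq:eom}. It shows that the limit exists in norm at any interaction strength.

By the first form, these fields obey the canonical anticommutation relations, and $\alpha_s$ acts on them as $\psi\mapsto e^{isE}\psi$. Each is a fixed operator that can be approximated in norm within a finite distance of the junction. We may therefore evaluate it in the state of the finite system at time $t$.

\medskip
\noindent\textbf{Result 3.} \emph{For any junction, either initial state, and any switching procedure, the following holds along every admissible sequence. All correlation functions of the incoming fields at time $t$ converge to those of the number-conserving Gaussian state with}
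\begin{equation}\label{eq:FD}
\big\langle\cin^j(\psi)^\dagger\cin^{j'}(\psi')\big\rangle=\delta_{jj'}\int f_j\,\psi\,\overline{\psi'}\,\rho_j\,dE .
\end{equation}
\medskip

For $u\le t-t_m$ we have $B_j[t-u]=\alpha_{-u}^L(B_j)[t]$. Moreover, $g^L\to g$, and $\alpha_{-u}^L(B_j)\to\alpha_{-u}(B_j)$ at fixed $u$. Since $F$ is integrable, dominated convergence turns Result 1 into
\begin{equation}\label{eq:free}
\big\|\cin^j(\psi)[t]-c(e^{ith_j^L}g^L)\big\|\to0 .
\end{equation}
In words, the incoming field at time $t$ is the one that the box would have produced without any junction. It remains to evaluate products of the operators $c(e^{ith_j^L}g^L)$ and their adjoints in the initial state.

In case (a), Wick's theorem applies, and the contractions are $\delta_{jj'}\int f_j\psi\overline{\psi'}d\nu_j^L$. They converge to Eq.~\eqref{eq:FD}, because $f_j$ has at most one jump and the limiting measure has no atoms.

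In case (b), apply Eq.~\eqref{eq:free} to the time-independent Hamiltonian $H^{\rm eq}$. Up to a phase $e^{-iE_jt}$ and a vanishing error, $c(e^{ith_j^L}g^L)$ is then the Heisenberg evolution, under $H^{\rm eq}$, of the incoming field of $H^{\rm eq}$ with test function $\psi(\,\cdot+E_j)$. The initial state is invariant under this evolution. We thus need only the equilibrium correlations of those incoming fields as $L\to\infty$.

We use two standard facts (Secs.~5.2 and 5.3 of Ref.~\cite{BR}). First, limit points of finite-volume Gibbs or ground states are, respectively, Kubo-Martin-Schwinger (KMS) or ground states of the limiting dynamics. Second, a free Fermi dynamics has a unique KMS state, and a unique ground state if its one-particle generator has no zero eigenvalue. That state is the Gaussian Fermi-Dirac state.

The incoming fields generate an invariant subalgebra on which $H^{\rm eq}-\mu N$ acts freely, with generator $E-\mu$. Every limit point therefore restricts to the Fermi-Dirac state on this subalgebra. Its contractions connect only fields of the same reservoir, so all reservoir-dependent phases cancel. Shifting the energy back by $E_j$ gives Eq.~\eqref{eq:FD}, and Result 3 follows.

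Reference~\cite{CDZ} found that the occupations of the reservoirs as a whole depart from Fermi-Dirac form during the quasi-steady state. There is no conflict, since those occupations also count the particles that have already left the junction.

\subsection{Weak interactions}

Let $W=W_0+UV$, where $W_0$ is quadratic and defines $\h$, and $V$ is a Hermitian, number-conserving interaction. We assume the usual dispersive condition:
\begin{equation}\label{eq:disp}
\int|\langle g,e^{is\h}g'\rangle|\,ds<\infty\qquad\text{for all junction and contact sites }g,g' .
\end{equation}
For example, it holds for a weak link of strength $\bar t'$ whenever $\bar t'\int_0^\infty|G_j|\,du<1$. The Born series is then a series of convolutions that converges in $L^1$.

\medskip
\noindent\textbf{Result 4.} \emph{Under condition \eqref{eq:disp} there is a $U_0>0$ with the following property. For $|U|<U_0$, every observable of the modes in $\mathcal H_c$, including the current, converges along admissible sequences to its steady-state value in the infinite system. The limit depends only on the final Hamiltonian and the $f_j$.}
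\medskip

We use a theorem of Jak\v{s}i\'c, Ogata, and Pillet \cite{JOP}, which goes back to Botvich and Malyshev \cite{BM}. Let $\alpha^0$ be the free dynamics generated by $\h$. Suppose that $\langle g,e^{is\h}g'\rangle$ is integrable for all $g,g'$ in a dense subspace $\mathcal D$, and that $V$ is a number-conserving polynomial in the fields of orbitals in $\mathcal D$. Then, for small $|U|$, the norm limit $\gamma(O)=\lim_{s\to\infty}\alpha^0_{-s}\alpha_s(O)$ exists for every $O$ in the field algebra.

We work on $\mathcal H_c$. Let $\mathcal D$ be spanned by the junction sites, the contact sites, and the orbitals $\psi(h_j)\phi_j$ of test functions. Duhamel's formula, applied at most twice, expresses each matrix element on $\mathcal D$ through convolutions of the functions in Eqs.~\eqref{eq:F} and \eqref{eq:disp}. The theorem therefore applies. Integrability also shows that $\h$ is purely absolutely continuous on $\mathcal H_c$.

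The map $\gamma$ is an isometric homomorphism. The definition \eqref{eq:cin}, used for both $\alpha$ and $\alpha^0$, gives $\gamma(\cin^j(\psi))=c(\Omega_j\psi)$. The fields $c(\Omega_j\psi)$ generate the whole algebra over $\mathcal H_c$. Since $\gamma$ is isometric, the incoming fields generate it too.

Every observable is thus a norm limit of polynomials in the incoming fields, and Result 3 fixes its limiting value. The conventional order of limits, $L\to\infty$ first, can be realized along an admissible sequence. It therefore gives the same value, which proves Result 4. This extends to finite reservoirs beyond the light cone the independence of the switching procedure known for infinite leads \cite{CMP}.

\section{Comparisons}\label{sec:comparison}

We now take a quadratic junction, a sudden quench ($t_m=0$), and a Gaussian initial state. In case (b) this means $C=f(\h^{{\rm eq},L})$. We assume that $\h$ has no singular spectrum on $\mathcal H_c$ at energies in the closed bands. Bound states outside the bands are allowed.

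\medskip
\noindent\textbf{Result 5.} \emph{Let $\varphi$ be absolutely continuous on $[0,1]$, with square-integrable derivative. Along every admissible sequence,}
\begin{equation}\label{eq:main}
\frac{\tr\,\varphi(M(t))-\tr\,\varphi(M(0))}{t}\longrightarrow
\int\frac{dE}{2\pi}\Big[\varphi\Big(\sum_jT_{1j}f_j\Big)-\varphi(f_1)\Big],
\end{equation}
\emph{where the integral runs over the band of reservoir 1. If there are no bound states, then also $I(t)\to I_{\rm Lan}$, without time averaging.}
\medskip

All functions in Eq.~\eqref{eq:phi} are covered. We first find the limit of the correlation matrix, then treat polynomials, and finally pass to general $\varphi$.

\subsection{Correlation matrix}

For quadratic $W$ we have $\cin^j(\psi)=c(\Omega_j\psi)$, and Eq.~\eqref{eq:free} reads
\begin{equation}\label{eq:onebody}
e^{it\h^L}\Omega_j\psi=e^{ith_j^L}\psi(h_j^L)\phi_j+o(1)
\end{equation}
in norm. This extends to bounded piecewise continuous $\psi$. To see this, approximate $\psi$ in $L^2(\rho_jdE)$ by a test function $\psi'$, and use $\int|\psi-\psi'|^2d\nu_j^L\to\int|\psi-\psi'|^2\rho_jdE$.

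In case (a), $C$ acts on the right side of Eq.~\eqref{eq:onebody} by replacing $\psi$ with $f_j\psi$. In case (b) the same is true up to $o(1)$. Indeed, Eq.~\eqref{eq:onebody} for $\h^{\rm eq}$ rewrites that side as $e^{iE_jt}e^{it\h^{{\rm eq},L}}\Omega_j^{\rm eq}\psi(\,\cdot+E_j)+o(1)$. The matrix $C$ commutes with this propagator, and it converges strongly to $f(\h^{\rm eq})$ on the absolutely continuous subspace.

In both cases, therefore,
\begin{equation}\label{eq:Cplus}
C(t)\,\Omega_j\psi\to\Omega_j(f_j\psi)\equiv C_+\Omega_j\psi
\end{equation}
in norm. We set $C_+=0$ on the bound states. Then $C_+$ commutes with $\h$.

The bound states can be removed at a bounded cost. Choose a continuous function $q$ with values in $[0,1]$ that equals 1 on the bands and 0 at the bound-state energies, and let $Q=q(\h^L)$. The decoupled boxes have their spectra inside the bands, and $w$ has finite rank. Hence the number of bound states is finite, and $1-Q$ has bounded rank in the finite system.

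By eigenvalue interlacing, replacing $C$ with $QCQ$ changes $\tr\,\varphi(M)$ by $O(1)$. On $\mathcal H_c$, the operator $Q$ converges strongly to the projection $P_{\rm ac}$ onto the absolutely continuous subspace. After the replacement, Eq.~\eqref{eq:Cplus} gives $C(t)g\to C_+g$ for every $g\in\mathcal H_c$. If there are no bound states, we take $Q=1$.

\subsection{Current and cumulants}

Let $P(t)=e^{it\h^L}Pe^{-it\h^L}$ and $D=i[\h^L,P]=i[w,P]$. The matrix $D$ is independent of $L$ and lives on the junction and contact sites. From $\tr\,M^n=\tr[CP(t)]^n$ we get
\begin{equation}\label{eq:rate}
\frac d{dt}\tr\,M(t)^n=n\,\tr\{D\,C(t)[PC(t)]^{n-1}\}\longrightarrow n\,\tr\{D\,C_+(PC_+)^{n-1}\}.
\end{equation}
The limit follows from strong convergence, because $D$ has finite rank and $P$ and $C_+$ preserve $\mathcal H_c$.

We evaluate the limit by the scattering method used for the mean current in Refs.~\cite{AJPP,Nenciu}. Let $X=(C_+P)^nP_{\rm ac}$ and $Y=i[\h,X]$. Then $Y$ has finite rank, and $\tr\,Y$ equals the limit in Eq.~\eqref{eq:rate}.

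In the basis of incoming states, $\h$ is multiplication by $E$, and $C_+$ is the matrix $\hat f(E)=\mathrm{diag}(f_j(E))$. Let $\Pi$ project onto channel 1. On the absolutely continuous subspace, $e^{is\h}Pe^{-is\h}$ tends strongly to $\Pi$ as $s\to-\infty$, and to $S^\dagger\Pi S$ as $s\to+\infty$. Integrating the derivative of $e^{is\h}Xe^{-is\h}$ therefore gives
\begin{equation}
\int_{-\infty}^\infty e^{is\h}Ye^{-is\h}ds=(\hat fS^\dagger\Pi S)^n-(\hat f\Pi)^n .
\end{equation}

Write $Y=\sum_i|y_i\rangle\langle z_i|$. Take matrix elements between bounded wave functions and apply Plancherel's theorem. The left side is then multiplication by the matrix $2\pi\sum_i|y_i(E)\rangle\langle z_i(E)|$, whose trace integrates to $2\pi\,\tr\,Y$. Since $\Pi$ has rank one,
\begin{equation}\label{eq:trY}
\tr\,Y=\int\frac{dE}{2\pi}\Big[\Big(\sum_jT_{1j}f_j\Big)^n-f_1^n\Big].
\end{equation}
For $n=1$ this equals $-I_{\rm Lan}$, which proves the statement about $I(t)$.

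If $(L,t)$ is admissible, so is $(L,\sigma t)$ for each fixed $0<\sigma\le1$. The derivative in Eq.~\eqref{eq:rate} is uniformly bounded. Integrating over $\sigma$ by dominated convergence proves Eq.~\eqref{eq:main} for polynomials, and hence for all cumulants.

\subsection{Entanglement entropy and full-counting statistics}

The entropy needs a further estimate, because its $\varphi'$ is unbounded and $M$ has $L^d\gg t$ eigenvalues. Let $\xi(x)$ be the number of eigenvalues of $M(t)$ above $x$, minus the same number for $M(0)$. Then
\begin{equation}\label{eq:ssf}
\tr\,\varphi(M(t))-\tr\,\varphi(M(0))=\int_0^1\varphi'(x)\xi(x)\,dx .
\end{equation}
We claim that $\|\xi\|_{L^2}\lesssim t$ for $t\ge1$, uniformly in $L$.

The nonzero eigenvalues of $M(t)$ are those of $Z(t)=C^{1/2}P(t)C^{1/2}$, and
\begin{equation}
Z(t)-Z(0)=C^{1/2}\int_0^te^{is\h^L}De^{-is\h^L}ds\;C^{1/2}.
\end{equation}
The singular values $\sigma_i$ of this difference are at most 1. Replace the first exponential by its Taylor polynomial of degree $m-1$. The resulting operator has rank at most $m\,\mathrm{rank}\,D$. For $m\ge4e\|\h^L\|t$, the error has norm at most $t\|D\|4^{-m}$. All but $O(t)$ of the singular values thus decay geometrically, and $\sum_i\sqrt{\sigma_i}\lesssim t$.

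Following Combes, Hislop, and Nakamura \cite{CHN}, we add the rank-one spectral components of $Z(t)-Z(0)$ one at a time. By interlacing, the $i$th changes the counting function by a function $\xi_i$ with $|\xi_i|\le1$ and $\int|\xi_i|\,dx=\sigma_i$. Hence $\|\xi\|_{L^2}\le\sum_i\sqrt{\sigma_i}\lesssim t$, as claimed.

Both sides of Eq.~\eqref{eq:main} are now $\lesssim\|\varphi'\|_{L^2}$, uniformly in $L$ and $t$. Approximating $\varphi'$ by polynomials in $L^2$ completes the derivation of Result 5.

As an example, take two reservoirs at zero temperature, with Fermi levels $\mu_1>\mu_2$ inside both bands, and write $T=T_{12}(E)$. Let $\Delta$ denote the change between times 0 and $t$. Equation~\eqref{eq:main} gives
\begin{align}
\frac1t\Delta\ln\langle e^{-\lambda N_1}\rangle&\to\int_{\mu_2}^{\mu_1}\frac{dE}{2\pi}\ln(1-T+Te^{\lambda}),\\
\frac1t\Delta\big(\langle N_1^2\rangle-\langle N_1\rangle^2\big)&\to\int_{\mu_2}^{\mu_1}\frac{dE}{2\pi}\,T(1-T),\\
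\frac1t\Delta S_{\rm ent}&\to-\int_{\mu_2}^{\mu_1}\frac{dE}{2\pi}\,[T\ln T+(1-T)\ln(1-T)] .
\end{align}
These are the Levitov-Lesovik \cite{LL} and Klich-Levitov \cite{KL} formulas at finite bias. The formulas themselves are known. What is new is their range of validity in a closed system.

\subsection{Lifetime of the quasi-steady state}

Let $d\ge2$, and consider a window of times $t_m+t_L'\le t\le t_L$. Here $t_L'\to\infty$ arbitrarily slowly, to exclude the initial transient.

\medskip
\noindent\textbf{Result 6.} \emph{(i) If $t_L/L^{3d/(d+2)}\to0$, the limits in Results 3--5 hold uniformly over the window, for every choice of hopping coefficients that meets their hypotheses.}

\emph{(ii) Suppose that $t_L/L^d\to0$, and that the hypotheses hold for almost all hopping coefficients in $[\bar t_-,\bar t_+]^d$. Fix an observable and a tolerance. The fraction of hopping coefficients for which the corresponding limit is missed by more than that tolerance, anywhere in the window, tends to zero as $L\to\infty$.}

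\emph{(iii) If the steady current $I_\infty$ is nonzero, the time-averaged current is smaller in magnitude than $|I_\infty|/2$ for all $t>2L^d/|I_\infty|$.}
\medskip

For (i), Eq.~\eqref{eq:every} makes every choice of times in the window admissible. This applies in particular to the times at which the error is largest.

For (ii), Eq.~\eqref{eq:typical} gives $\mathbb E\,\varepsilon_L(t_L)\to0$. Every subsequence of sizes thus has a further subsequence along which $\varepsilon_L(t_L)\to0$ for almost all hopping coefficients. Along it the largest error in the window tends to zero almost surely. This implies convergence in probability.

For (iii), a box holds at most $L^d$ particles, so $|\int_0^tI\,ds|\le L^d$. The exponent $d$ in (ii) therefore cannot be increased.

In three dimensions, the quasi-steady state thus lasts for a time of order $L^3$ in a typical lattice, and at least of order $L^{9/5}$ in every lattice. In two dimensions the corresponding times are $L^2$ and $L^{3/2}$. The light-cone time is of order $L$ in both cases.

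\section{Conclusion}\label{sec:conclusion}

We have shown that finite, noninteracting boxes in $d\ge2$ dimensions act as Landauer reservoirs long after reflected waves have reached the junction. The returning waves are too dilute to change the incoming distributions until, for typical hopping coefficients, the time becomes comparable to the Heisenberg time. The light cone sets the lifetime in the chains of Ref.~\cite{CDZ} because the two times coincide in one dimension. For cold atoms, this means that a long-lived Landauer current through a point contact does not require collisions in the clouds.

Several questions remain. For prescribed hopping coefficients, such as isotropic ones, we reach only the exponent $3d/(d+2)$. Reaching $d$ by our method would require sharp mean-value estimates for products of the sums $A_\perp$ and $A_\parallel$. At strong interaction we have determined the incoming state, but we have not shown that it fixes a unique state of the junction. The FCS and entropy were obtained only without interactions. Our contacts also have fixed size, and we have not described the discharge at times of order $L^d$.

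The proof of Result 1 uses the shape of a reservoir only through its return amplitude. Estimates of that one function should therefore allow the same analysis for trapped or disordered clouds.

\end{document}
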